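\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pih}{\widehat\pi}

\title{Null-Proportion Adaptivity for the p-filter under Overlap and Positive Dependence, with Optimal Offsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The p-filter of Ramdas, Barber, Wainwright and Jordan controls the false discovery rate (FDR) in several layers of groups at once. Its guarantee allows a layer to adapt to the proportion of nulls only if the groups of that layer are independent. We remove this restriction by changing one number, the additive offset in Storey's estimator. For independent base $p$-values and arbitrarily overlapping Simes groups, the offset is the largest total weight of the groups that share a hypothesis. Under local positive dependence it is $(1-\lambda)\Delta+\lambda\chi$, where $\lambda$ is Storey's cut-off, $\Delta$ is a neighborhood size and $\chi$ is a fractional chromatic number. Under positive dependence with no independence at all, the offset $\delta+\sigma^2/\alpha$ gives level $\alpha$, where $\delta$ and $\sigma^2$ involve only bivariate distributions. These guarantees hold in finite samples, and none of the three formulas can be lowered. For $n$ one-sided Gaussian tests whose correlation matrix is nonnegative with row sums at most $r$, the best offset at $\lambda=1/2$ is $(r-1)\sqrt{(\log n)/\pi}+O(1)$.
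\end{abstract}

\section{Introduction}

The Benjamini--Hochberg (BH) procedure \cite{BH} uses only a fraction $\pi_0$ of its error budget, where $\pi_0$ is the proportion of true nulls. For independent $p$-values, Storey's estimator of $\pi_0$ recovers the rest \cite{STS}. The p-filter of Ramdas, Barber, Wainwright and Jordan \cite{RBWJ}, which builds on \cite{BarRam}, combines this adaptivity with prior weights, penalty weights and several layers of possibly overlapping groups. Their main theorem \cite[Theorem 3.1]{RBWJ} covers independence, positive dependence and arbitrary dependence. Adaptivity, however, is justified only in layers whose groups are independent. It is lost when groups overlap or when neighboring statistics are correlated.

We show that the p-filter can adapt in both situations. It suffices to enlarge the ``$+1$'' of Storey's estimator by an explicit amount, and we prove that this amount is necessary. To our knowledge, the results beyond block dependence are new even for one layer of single hypotheses, that is, for Storey's procedure itself.

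\medskip\noindent\textbf{Organization.} Section~\ref{sec:example} gives an example and lists the contributions. Section~\ref{sec:main} describes the procedure and states the guarantee (Theorem~\ref{thm:main}) and its optimality (Theorem~\ref{thm:opt}). The guarantee rests on three lemmas, stated in Section~\ref{sec:lemmas}, applied in Section~\ref{sec:proof} and proved in Section~\ref{sec:lemmaproofs}. Section~\ref{sec:lower} proves the optimality results. The closest earlier work is cited where it is relevant, and Section~\ref{sec:disc} covers the rest.

\section{An example, and a summary of contributions}\label{sec:example}

Let $P_0,P_1,\dots,P_{20}$ be independent uniform null $p$-values. Form one layer from the twenty groups $\{0,g\}$, $1\le g\le20$, and run the adaptive p-filter of \cite{RBWJ} with Simes $p$-values, unit weights, $\lambda=1/2$ and $\alpha=0.05$. If $P_0\le1/4$, every Simes $p$-value is at most $1/2$. The estimated null proportion is then $1/10$, and all twenty groups are rejected. So the FDR is at least $0.25$.

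The statement of \cite[Theorem 3.1(a)]{RBWJ} does not mention disjointness. Its proof uses independence between groups, as does the description of adaptivity in that paper, and the example shows that this condition cannot simply be dropped. We make four contributions.

\begin{enumerate}
\item \textbf{Overlapping groups.} With independent base $p$-values, adaptivity is valid for every pattern of overlap. For Simes $p$-values the offset depends only on the groups that share one hypothesis. The number of groups that meet a given group, which can be far larger, plays no role.
\item \textbf{Local dependence.} Independence of the groups may be replaced by local dependence. No reshaping is needed if the dependence is positive. For independent groups, our offset is that of \cite{RBWJ}.
\item \textbf{No independence.} Every positively dependent layer can adapt, with an offset that is determined by bivariate distributions.
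\item \textbf{Optimality.} Each of these offsets has a matching lower bound, for every $\alpha$ and $\lambda$.
\end{enumerate}

\section{Adaptive FDR control for dependent groups}\label{sec:main}

\subsection{Specifying the procedure}

There are $n$ base hypotheses, with $p$-values $P=(P_1,\dots,P_n)$, and $M$ layers. Null $p$-values are super-uniform: $\Pr\{P_i\le t\}\le t$ for all $t\ge0$. Each layer has its own copy of the following objects, and we omit the layer index.

The groups $A_1,\dots,A_G\subseteq[n]$ may overlap and need not cover $[n]$. A group is null if all its members are null, and $\cH$ denotes the set of null groups. Group $g$ has a penalty weight $u_g>0$, a prior weight $w_g>0$ and a \emph{mass} $c_g=u_gw_g$, with $\sum_gc_g=G$. We write $c(I)=\sum_{g\in I}c_g$ and $G_0=c(\cH)$.

Group $g$ is tested with a $p$-value $S_g$. It enters the estimator through an \emph{auxiliary} $p$-value $Q_g$. Both are super-uniform for $g\in\cH$, and $Q_g=S_g$ unless we say otherwise. Fix $\alpha,\lambda\in(0,1)$ and an \emph{offset} $\kappa>0$, and put
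\begin{equation}\label{eq:pi}
b=1-\lambda,\qquad \pih=\frac{\kappa+\sum_{g=1}^G c_g\One{Q_g>\lambda}}{bG}.
\end{equation}
The estimator of \cite{RBWJ} is the case $\kappa=\max_gc_g$. Let $\beta$ be either the identity or a reshaping function, meaning $\beta(k)=\int_{[0,k]}x\,d\nu(x)$ for a probability measure $\nu$ on $[0,\infty)$.

Given a number $k\in[0,G]$ for each layer, say that group $g$ \emph{passes} if
\[
S_g\le\min\Big\{\frac{w_g\alpha\beta(k)}{\pih G},\lambda\Big\}.
\]
A layer that does not adapt uses $\pih=\lambda=1$ here. A base hypothesis is rejected if, in each layer that covers it, one of its groups passes (weak consistency) or all of them pass (strong consistency). Either convention may be used. A group is rejected if it passes and contains a rejected hypothesis. Let $R$ be the total penalty weight of the rejected groups of a layer. The vector of the $k$'s is feasible if $R\ge k$ in every layer. The p-filter uses the coordinatewise largest feasible vector, which exists by \cite[Proposition 1]{RBWJ}. The error rate of a layer is
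\[
\fdr=\E[\fdp],\qquad \fdp=\frac1R\sum_{g\in\cH}u_g\One{g\text{ is rejected}},
\]
with $0/0=0$. Our guarantee uses only two properties of the procedure.
\begin{itemize}
\item[(F1)] Every rejected group satisfies $S_g\le\min\{w_g\alpha\beta(R)/(\pih G),\lambda\}$.
\item[(F2)] $R$ is nonincreasing in the group $p$-values and the estimators of all layers.
\end{itemize}
The first holds because $k\le R$. The second holds because lowering these inputs enlarges all rejection sets at any fixed vector of $k$'s, so that feasible vectors stay feasible.

By \emph{Storey's procedure} we mean the case of one layer of $n$ singletons with unit weights, no reshaping and offset $\kappa$.

\subsection{Distributional assumptions}

Fix a layer. Monotonicity of functions of a vector is coordinatewise, and we condition on $\{T\le t\}$ only when this event has positive probability.

\begin{definition}\label{def:pd}
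The layer is \emph{positively dependent} if there is a random vector $Y$ with the following properties.
\begin{enumerate}
\item[(i)] The group and auxiliary $p$-values of all layers are nondecreasing functions of $Y$.
\item[(ii)] Each $g\in\cH$ has finitely many super-uniform \emph{components} $T_{gj}\in[0,1]$, with fixed weights $v_{gj}>0$ summing to one, such that $S_g\ge\min\{1,\min_k Z_{(k)}/k\}$. Here $Z_{(1)}\le Z_{(2)}\le\cdots$ are the ordered ratios $T_{gj}/v_{gj}$.
\item[(iii)] Each component $T$ is a nondecreasing function of $Y$, and $t\mapsto\E[\psi(Y)\mid T\le t]$ is nonincreasing for every bounded nonincreasing $\psi$.
\end{enumerate}
\end{definition}

Suppose that all group and auxiliary $p$-values are nondecreasing in $P$. Then the definition covers two familiar settings.

In the first, the layer uses weighted Simes $p$-values and $P$ is positively regression dependent on the nulls (PRDS) \cite{BY}. This is the setting of \cite[Theorem 3.1(a,b)]{RBWJ}. Take $Y=P$ and let the components of $g$ be the $P_i$ with $i\in A_g$. Condition (iii) is then the PRDS property.

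In the second, the layer uses Fisher or Stouffer $p$-values and the base $p$-values are independent. (As in \cite{RBWJ}, this means that the nulls are independent of each other and of the non-nulls.) By the quantile transform, write each null $P_i$ as a nondecreasing function of its own uniform variable $U_i\le P_i$. Let $Y$ consist of these $U_i$ and the non-null $p$-values. Give $g$ one component, the combination of $(U_i)_{i\in A_g}$. Efron's theorem \cite{Efron} says that independent variables with log-concave densities are jointly stochastically increasing in their sum. Applied to $\log U_i$ or $\Phi^{-1}(U_i)$, it gives (iii). That these two combinations need no reshaping is known; see \cite{BenHel,Bog}.

\medskip
To measure the strength of the dependence, put
\[
W_I=\sum_{h\in I}c_h\One{Q_h>\lambda}\quad(I\subseteq\cH),\qquad W=W_\cH .
\]

\begin{definition}
A random variable has \emph{reach} at most $\Delta$ if it is independent of $(Q_h)_{h\in\cH\setminus N}$ for some fixed set $N$ with $c(N)\le\Delta$. The layer has \emph{width} at most $\chi$ if one of the following holds.
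\begin{enumerate}
\item[(W1)] There are finitely many independent random elements $\xi_j$ and nonempty sets $B_h$ such that each $Q_h$, $h\in\cH$, is a function of $(\xi_j)_{j\in B_h}$, and $\sum_{h:j\in B_h}c_h\le\chi$ for every $j$.
\item[(W2)] There are sets $I_l\subseteq\cH$, each indexing mutually independent $Q_h$, and numbers $x_l\ge0$ such that $\sum_lx_l\le\chi$ and $\sum_{l:h\in I_l}x_l=c_h$ for every $h\in\cH$.
\end{enumerate}
\end{definition}

In a \emph{dependency graph}, any two disjoint sets of vertices with no edge between them index independent vectors. Suppose the $Q_h$ have such a graph and the masses equal one. Then the reach of $Q_h$ is at most the size of its closed neighborhood, and the width is at most the fractional chromatic number.

\begin{definition}
Let $t_0=\alpha b\min_{g,j}(c_gv_{gj})/(2G)$. A positively dependent layer has \emph{influence} at most $\delta$ and \emph{dispersion} at most $\sigma^2$ if
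\[
\E W-\E[W\mid T\le t]\le\delta\quad\text{for all components $T$ and all $t\ge t_0$},\qquad \Var W\le\sigma^2\,\E W .
\]
\end{definition}

Every positively dependent layer has finite influence and dispersion. Both are determined by the laws of the pairs $(T,Q_h)$ and $(Q_g,Q_h)$. Only upper bounds are needed, so $\cH$ need not be known.

\subsection{Theoretical guarantees}

\begin{thm}\label{thm:main}
The p-filter with the estimator \eqref{eq:pi} has $\fdr\le\alpha$ in every layer that satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The layer is positively dependent and $\beta$ is the identity. Every component has reach at most $\Delta$, the width is at most $\chi\le\Delta$, and
\[
\kappa\ge(1-\lambda)\Delta+\lambda\chi .
\]
\item[(b)] The layer is positively dependent and $\beta$ is the identity. The influence is at most $\delta$, the dispersion is at most $\sigma^2$, and
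\[
\kappa\ge\delta+\sigma^2/\alpha .
\]
\item[(c)] The function $\beta$ is a reshaping function. Every null $S_g$ has reach at most $\Delta$, the width is at most $\chi\le\Delta$, and $\kappa\ge(1-\lambda)\Delta+\lambda\chi$. The group $p$-values and their dependence are otherwise arbitrary.
\end{enumerate}
\end{thm}

The offset contributes $\kappa/(bG)$ to $\pih$. So whenever $\kappa=o(G)$, the estimator has the same limit as the uncorrected one.

\paragraph{Special cases.}
\emph{Overlapping groups.} Define the \emph{load} of a layer as
\[
\omega=\max_{i\in[n]}\sum_{g:\,i\in A_g}c_g .
\]
For independent base $p$-values and Simes groups, part (a) applies with $\Delta=\chi=\omega$. Thus $\kappa=\omega$ is valid for every design. For disjoint groups $\omega=\max_gc_g$, and we recover \cite[Theorem 3.1(a)]{RBWJ}. In the same way, part (c) contains \cite[Theorem 3.1(d)]{RBWJ}. For Fisher or Stouffer groups, take $\chi=\omega$ and let $\Delta$ be the largest total mass of the groups that meet one group.

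In the example of Section~\ref{sec:example}, $\omega=20$ leaves no room to adapt. But with the auxiliary $p$-values $Q_g=P_g$ we have $\Delta=\chi=1$, and $\kappa=1$ is valid.

\emph{Independent blocks.} If $P$ is PRDS and splits into independent blocks, Storey's procedure is valid for every $\lambda$ when $\kappa$ is the largest block size. The closest earlier results concern this case. Guo and Sarkar \cite[Results 2 and 3]{GS} proposed the same offset. They proved it valid for a two-stage procedure based on blockwise Bonferroni $p$-values, provided that $\lambda\ge(2B+3)^{-2/(B+2)}$, where $B$ is the number of blocks. Heesen and Janssen \cite{HJ} proved finite-sample control for modified Storey estimators when the blocks are independent and each has a reverse martingale structure.

\emph{Sequences and images.} Neither of those results covers dependence that does not split into blocks. For an $\ell$-dependent PRDS sequence, $\Delta=2\ell+1$ and $\chi=\ell+1$, so Storey's procedure is valid with
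\begin{equation}\label{eq:ldep}
\kappa=1+(2-\lambda)\ell .
\end{equation}
For a PRDS field on a $d$-dimensional grid that is $\ell$-dependent in the sup-norm, the offset is $(1-\lambda)(2\ell+1)^d+\lambda(\ell+1)^d$.

\subsection{Optimality of the offsets}

\begin{thm}\label{thm:opt}
Fix $\alpha,\lambda\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $\Gamma_n$ be graphs on $[n]$ with bounded degrees, whose average closed-neighborhood size tends to $\Delta$. Suppose that disjoint cliques of size $\chi$ cover all but $o(n)$ vertices. Let $\kappa<(1-\lambda)\Delta+\lambda\chi$. Then for all large $n$ there are PRDS $p$-values with dependency graph $\Gamma_n$ for which Storey's procedure has $\fdr>\alpha$.
\item[(b)] Let $0<\sigma^2\le\lambda\delta/(1-\lambda)$ and $\kappa<\delta+\sigma^2/\alpha$. Then some weighted layer of singletons with PRDS $p$-values, influence at most $\delta$ and dispersion at most $\sigma^2$ has $\fdr>\alpha$. Unit weights suffice if $\sigma^2>\lambda$ and $\kappa<\delta+\lambda+(\sigma^2-\lambda)/\alpha$.
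\item[(c)] Consider one layer of unweighted Simes groups and independent uniform base $p$-values, all null. For every integer $\omega\ge1$ and every $\kappa<\omega$, some design with load $\omega$ has $\fdr>\alpha$. Moreover, take any design with groups of equal size in which each hypothesis lies in exactly $\omega$ groups. Then every $\kappa<(1-\lambda)\omega$ fails to control the FDR at all sufficiently small levels.
\end{enumerate}
\end{thm}

Part (a) shows that \eqref{eq:ldep} and its analogue for grids are the smallest offsets valid for all $n$. It matches Theorem~\ref{thm:main}(a) for all integers $2\le\chi\le\Delta$. Indeed, the Cartesian product of a $\chi$-clique with a $(\Delta-\chi)$-regular bipartite graph has chromatic number $\chi$ and closed neighborhoods of size $\Delta$.

The range of $\sigma^2$ in part (b) is the natural one. For singletons with uniform nulls and $t_0\le\lambda$,
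\[
\Var W=\lambda\sum_{g\in\cH}c_g\big(\E W-\E[W\mid P_g\le\lambda]\big)\le\frac{\lambda\delta}{1-\lambda}\,\E W .
\]

For Gaussian statistics, Theorem~\ref{thm:main}(b) is sharp up to an additive constant. Let $\bar\Phi=1-\Phi$.

\begin{proposition}\label{prop:gauss}
Let $P_i=\bar\Phi(X_i)$, where $X$ is Gaussian with unit variances and the null coordinates have mean zero. Suppose the correlation matrix is nonnegative, with row sums at most $r$. Then Storey's procedure with $\lambda=1/2$ has $\fdr\le\alpha$ whenever
\begin{equation}\label{eq:gauss}
\kappa\ge\frac12+(r-1)\sqrt{\frac14+\frac1\pi\log\frac{4n}{\alpha}}+\frac r{2\alpha}.
\end{equation}
For fixed $r>1$ and $\alpha$, the infimum of the offsets that are valid for all such $X$ is
\[
(r-1)\sqrt{(\log n)/\pi}+O(1)\qquad(n\to\infty).
\]
\end{proposition}

For instance, take correlations $2^{-|i-j|}$, $n=10^4$ and $\alpha=0.05$. No two $p$-values are independent, yet $\kappa=35$ is valid, and it contributes only $0.007$ to $\pih$.

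\section{Three lemmas}\label{sec:lemmas}

\subsection{A weighted super-uniformity lemma}

Under independence, the factor $1/\pih$ is separated from a null $p$-value by conditioning on the other $p$-values. Under positive dependence we keep it inside the expectation instead.

\begin{lemma}\label{lem:su}
Let $T$ be a component of a positively dependent layer. Let $f$ and $\psi$ be nonnegative nonincreasing functions of $Y$, each taking finitely many values. Then for every $a>0$,
\[
\E\Big[\psi\,\frac{\One{T\le f,\ f\ge a}}{f}\Big]\le\sup_{t\ge a}\E[\psi\mid T\le t].
\]
\end{lemma}

The case $\psi\equiv1$ is the usual super-uniformity lemma \cite{BR08,RBWJ}.

\subsection{A lemma for a whole layer}

The second lemma reduces FDR control to a question about the single variable $W$. The other layers do not appear in the bound.

\begin{lemma}\label{lem:layer}
Suppose that the layer is positively dependent and $\beta$ is the identity. Let $a=\alpha b\min_{g,j}(c_gv_{gj})/(\kappa+G)$. For every nonincreasing $\psi:[0,\infty)\to[0,\infty)$,
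\[
\E\big[\fdp\cdot(\kappa+W)\psi(W)\big]\le\alpha bG_0\,\max_T\,\sup_{t\ge a}\E[\psi(W)\mid T\le t],
\]
where $T$ ranges over the components.
\end{lemma}

\subsection{An inverse moment lemma under dependence}

\begin{lemma}\label{lem:inv}
If the width is at most $\chi$ and $\kappa\ge\chi$, then for every $I\subseteq\cH$,
\[
\E\Big[\frac1{\kappa+W_I}\Big]\le\frac1{\kappa-\lambda\chi+b\,c(I)} .
\]
\end{lemma}

For independent summands and $\kappa=\chi=1$, this is the inverse binomial lemma of \cite{RBWJ}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We may assume $G_0>0$. Parts (a) and (c) share one step. Let $T$ have reach at most $\Delta$, with exceptional set $N$, and put $W'=W_{\cH\setminus N}$. Then $W'\le W$, and $W'$ is independent of $T$. Since $\kappa\ge b\Delta+\lambda\chi\ge\chi$, Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:common}
\E\Big[\frac1{\kappa+W'}\Big]\le\frac1{\kappa-\lambda\chi+b(G_0-\Delta)}\le\frac1{bG_0}.
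\end{equation}

\paragraph{Statement (a).} Take $\psi(w)=1/(\kappa+w)$ in Lemma~\ref{lem:layer}. The left side is the FDR. For every component $T$ and every $t$, \eqref{eq:common} gives
\[
\E[\psi(W)\mid T\le t]\le\E[\psi(W')\mid T\le t]=\E\psi(W')\le\frac1{bG_0}.
\]
Hence $\fdr\le\alpha$.

\paragraph{Statement (b).} If $\kappa>G$, the same $\psi$ gives $\fdr\le\alpha bG_0/\kappa\le\alpha$. So assume $\kappa\le G$, in which case $a\ge t_0$ in Lemma~\ref{lem:layer}.

We replace $1/(\kappa+w)$ by a tangent line and pay for the difference using $\fdp\le1$. Put $\mu=\E W\ge bG_0$, $D=\kappa+\mu$ and
\[
\ell(w)=\frac1D-\frac{w-\mu}{D^2},\qquad\psi=\max(\ell,0).
\]
Since $1-(\kappa+w)\ell(w)=(w-\mu)^2/D^2$, we have $0\le(\kappa+W)\psi(W)\le1$. Therefore
\begin{equation}\label{eq:split}
\fdp\le\fdp\cdot(\kappa+W)\psi(W)+1-(\kappa+W)\psi(W).
\end{equation}
The function $w\mapsto\psi(w)+w/D^2$ is nondecreasing. By Definition~\ref{def:pd}(iii), conditioning on $T\le t$ cannot increase its expectation at $W$. So for $t\ge t_0$,
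\[
\E[\psi(W)\mid T\le t]\le\E\psi(W)+\frac{\E W-\E[W\mid T\le t]}{D^2}\le\E\psi(W)+\frac\delta{D^2}.
\]
Together with \eqref{eq:split} and Lemma~\ref{lem:layer}, this yields
\[
\fdr\le\frac{\alpha\mu\delta}{D^2}+\E\big[1-(\kappa+W-\alpha\mu)\psi(W)\big].
\]
Wherever $\psi(W)\ne\ell(W)$, we have $\ell(W)<0$ and $\kappa+W>2D>\alpha\mu$. Replacing $\psi$ by $\ell$ therefore does not decrease the right side. As $\E\ell(W)=1/D$, we obtain
\[
\fdr\le\frac{\alpha\mu\delta+\Var W}{D^2}+\frac{\alpha\mu}{D}
\le\frac{\alpha\mu\,(\delta+\sigma^2/\alpha+D)}{D^2}
\le\alpha\,\frac{\mu(\mu+2\kappa)}{(\mu+\kappa)^2}\le\alpha .
\]

\paragraph{Statement (c).} We use an inequality of Blanchard and Roquain \cite{BR08}, restated as \cite[Lemma 1(c)]{RBWJ}. If $S$ is super-uniform, $R\ge0$ is arbitrary, $\beta$ is a reshaping function and $x>0$ is a constant, then $\E[\One{S\le x\beta(R)}/R]\le x$.

Fix $g\in\cH$, define $W'$ for $T=S_g$, and put $x_g=\alpha bw_g/(\kappa+W')$. By (F1), rejection of $g$ implies $S_g\le x_g\beta(R)$. Given $W'$, the number $x_g$ is constant and $S_g$ is still super-uniform. So by \eqref{eq:common},
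\[
\E\Big[\frac{u_g\One{g\text{ is rejected}}}R\Big]\le u_g\,\E x_g\le\frac{\alpha c_g}{G_0}.
\]
Summing over $g\in\cH$ completes the proof. \qed

\section{Proofs of the lemmas}\label{sec:lemmaproofs}

\subsection{Proof of Lemma~\ref{lem:su}}

We adapt the telescoping argument of \cite{BY,BR08}. Let $t_1<\dots<t_K$ be the values $t\ge a$ of $f$ for which $\Pr\{T\le t\}>0$. If there are none, the left side is zero. Put $\psi_k=\psi\One{f\ge t_k}$ and $\psi_{K+1}=0$. These functions of $Y$ are nonincreasing, and $\psi_k-\psi_{k+1}=\psi\One{f=t_k}$. By super-uniformity and then Definition~\ref{def:pd}(iii), the left side is at most
\[
\sum_{k=1}^K\E[\psi_k-\psi_{k+1}\mid T\le t_k]
\le\sum_{k=1}^K\Big(\E[\psi_k\mid T\le t_k]-\E[\psi_{k+1}\mid T\le t_{k+1}]\Big),
\]
where $t_{K+1}=t_K$. The last sum equals $\E[\psi_1\mid T\le t_1]\le\E[\psi\mid T\le t_1]$. \qed

\subsection{Proof of Lemma~\ref{lem:layer}}

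We split each Simes test into its components, as in \cite[Lemma 2]{RBWJ}. For $g\in\cH$ put $f_g=w_g\alpha R/(\pih G)$. Let $J_g$ be the largest integer $k\ge0$ such that at least $k$ components of $g$ satisfy $T_{gj}\le kv_{gj}f_g$. Put $f_{gj}=J_gv_{gj}f_g$. By maximality, exactly $J_g$ components satisfy $T_{gj}\le f_{gj}$. By (F2) and Definition~\ref{def:pd}, $f_g$, $J_g$ and $f_{gj}$ are nonincreasing functions of $Y$. Each takes finitely many values.

Suppose $g$ is rejected. By (F1), $S_g\le f_g$ and $S_g<1$, so $J_g\ge1$. Also $R\ge u_g$ and $\kappa+W\le b\pih G\le\kappa+G$. Hence $f_{gj}\ge a$ for all $j$, and
\[
\frac{(\kappa+W)u_g}R\le\frac{\alpha bc_g}{f_g}
=\alpha bc_g\sum_jv_{gj}\frac{\One{T_{gj}\le f_{gj},\ f_{gj}\ge a}}{f_{gj}}.
\]
The last expression is nonnegative whether or not $g$ is rejected. Its sum over $g\in\cH$ therefore bounds $(\kappa+W)\fdp$. Multiply by $\psi(W)$, which is nonincreasing in $Y$, and apply Lemma~\ref{lem:su} to each term. The claim follows because $\sum_{g\in\cH}c_g\sum_jv_{gj}=G_0$. \qed

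\subsection{Proof of Lemma~\ref{lem:inv}}

Fix $s\in(0,1]$ and put $\phi_h=s^{\One{Q_h>\lambda}}$, so that $\E\phi_h\le\lambda+bs$ for $h\in\cH$. We first show that
\begin{equation}\label{eq:laplace}
\E\,s^{W_I/\chi}=\E\prod_{h\in I}\phi_h^{c_h/\chi}\le(\lambda+bs)^{c(I)/\chi}.
\end{equation}
Under (W1) this follows from Finner's inequality \cite{Finner}. It states that $\E\prod_h\phi_h^{a_h}\le\prod_h(\E\phi_h)^{a_h}$ whenever the $\xi_j$ are independent, each $\phi_h\ge0$ is a function of $(\xi_j)_{j\in B_h}$, and the exponents $a_h\ge0$ satisfy $\sum_{h:j\in B_h}a_h\le1$ for all $j$.

Under (W2) we follow Janson \cite{Janson}. The product equals $\prod_l(\prod_{h\in I\cap I_l}\phi_h)^{x_l/\chi}$. By H\"older's inequality and independence within each $I_l$, its expectation is at most $\prod_l(\lambda+bs)^{|I\cap I_l|x_l/\chi}$. This is the right side of \eqref{eq:laplace}.

The inequality of arithmetic and geometric means gives $s\le(\lambda+bs)^{1/b}$. Put $p=(\kappa-\chi)/(b\chi)+c(I)/\chi$. Since $\kappa\ge\chi$,
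\[
\E\Big[\frac\chi{\kappa+W_I}\Big]=\int_0^1s^{\kappa/\chi-1}\,\E\,s^{W_I/\chi}\,ds
\le\int_0^1(\lambda+bs)^p\,ds\le\frac1{b(p+1)}.
\]
Finally, $b(p+1)\chi=\kappa-\lambda\chi+b\,c(I)$. \qed

\section{Proofs of the optimality results}\label{sec:lower}

\subsection{A lower bound for Storey's procedure}

Suppose all $n$ hypotheses are null. Define
\[
W_{-i}=\#\{j\ne i:P_j>\lambda\},\qquad y_i=\frac{\kappa+W_{-i}}{bn}-1,\qquad\tau_i=\frac{\alpha}{n(1+y_i)}.
\]
Let $R_i$ be the largest $k\ge1$ with $1+\#\{j\ne i:P_j\le\min(k\tau_i,\lambda)\}\ge k$. This is the number of rejections when $P_i$ is replaced by zero. Hypothesis $i$ is rejected if and only if $P_i\le\min(R_i\tau_i,\lambda)$, and in that case $R=R_i$. Thus
\begin{equation}\label{eq:loo}
\fdr=\sum_{i=1}^n\E\Big[\frac{\One{P_i\le\min(R_i\tau_i,\lambda)}}{R_i}\Big].
\end{equation}
Now fix $\kappa$ and $\epsilon\in(0,\lambda)$, let $n\to\infty$, and assume the following.
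\begin{enumerate}
\item[(A)] Given $P_i\le\epsilon$ and the other $p$-values, $P_i$ is uniform on $[0,\epsilon]$. Also $\Pr\{P_i\le\epsilon\}=a_n\epsilon$ for all $i$, where $a_n\to1$.
\item[(B)] For each $\eta>0$, the empirical distribution function of $P$ is uniformly within $\eta$ of the identity on $[0,1]$, except with probability exponentially small in $n$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:lower}
\frac\fdr\alpha\ge\frac{a_n}n\sum_{i=1}^n\E\big[1-y_i+y_i^2-y_i^3\mid P_i\le\epsilon\big]-o(1/n).
\end{equation}
By (A), the $i$th term of \eqref{eq:loo} is at least $a_n\E[\tau_i\One{R_i\tau_i\le\epsilon}\mid P_i\le\epsilon]$. Put $\alpha'=(1+\alpha)/2$. For small $\eta$ and large $n$, the event in (B) implies $n\tau_i\le\alpha'$. It then also implies that $t=R_i\tau_i$ satisfies $t\le\alpha'(t+\eta+1/n)$, and hence $t\le\epsilon$. As $\tau_i\le1/\kappa$, removing the indicator changes the bound by an exponentially small amount. The claim follows from $1/(1+y)\ge1-y+y^2-y^3$, which holds for $y>-1$.

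\subsection{Proof of Theorem~\ref{thm:opt}}

\paragraph{Statement (a).} Add singletons to the given cliques to form a partition, and let $C(i)$ be the part that contains $i$. Let $d_i$ be the degree of $i$, and let $d\ge1$ bound all degrees. Attach independent standard normal variables $\zeta$ to the parts and to the edges. For $0<\gamma<1/d$, put
\[
X_i=\sqrt{1-d_i\gamma}\;\zeta_{C(i)}+\sqrt\gamma\sum_{e\ni i}\zeta_e .
\]
Neighbors have correlation at least $\gamma$, and members of one part have correlation at least $1-d\gamma$. With further independent uniform variables $U_i$, define
\[
P_i=\begin{cases}\Phi(X_i),&\Phi(X_i)>\epsilon,\\ \epsilon U_i,&\Phi(X_i)\le\epsilon.\end{cases}
\]
These $p$-values are uniform, have dependency graph $\Gamma_n$, and satisfy (A) with $a_n=1$.

They are also PRDS. For $t\ge\epsilon$, the event $P_i\le t$ is the event $\Phi(X_i)\le t$. The vector $P$ is nondecreasing in $X$ for fixed $U$, and a Gaussian vector with nonnegative correlations is PRDS \cite{BY}. For $t\le\epsilon$, the required monotonicity follows from (A).

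A proper coloring splits $P$ into $d+1$ families of independent variables. The Dvoretzky--Kiefer--Wolfowitz inequality for each family gives (B), and Minkowski's inequality gives $\E(W-bn)^4=O(n^2)$. Hence $\E[|y_i|^3\mid P_i\le\epsilon]=O(n^{-3/2})$, uniformly in $i$.

Fix $\eta>0$. Choose $\gamma$ so small that the indicators $\One{P_i>\lambda}$ within one part have covariances at least $b(\lambda-\eta)$. These covariances do not depend on $\epsilon$. All other covariances are nonnegative, so
\[
\Var W\ge bn\{(\lambda-\eta)\chi-o(1)\}.
\]
Next choose $\epsilon$ so small that $\Pr\{P_j>\lambda\mid P_i\le\epsilon\}\le\eta$ for all neighbors $i,j$. This is possible because their correlations are at least $\gamma$. Non-neighbors are independent, so
\[
\E[y_i\mid P_i\le\epsilon]\le\frac{\kappa-b(d_i+1)+d\eta}{bn}.
\]
Both $W_{-i}$ and $W$ are within $d+1$ of the count taken outside the closed neighborhood of $i$, and that count is independent of $P_i$. Therefore
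\[
\E[y_i^2\mid P_i\le\epsilon]=\frac{\Var W+O(\sqrt n)}{(bn)^2}.
\]
Substituting into \eqref{eq:lower} gives
\[
\frac\fdr\alpha\ge1+\frac{b\Delta+\lambda\chi-\kappa-(d+\chi)\eta-o(1)}{bn}.
\]
For small $\eta$ and large $n$ this exceeds one.

\paragraph{Statement (b).} We construct a rare state in which $\pih$ is too small and a false rejection is almost certain. Let $d,s>0$ satisfy $d/s>b/\lambda$. Define $x\in(\alpha,1)$ and $\theta$ by
\[
\frac{x/\alpha-1}{1-x}=\frac ds,\qquad\theta=\frac{s}{bn(1-x)^2}.
\]
The condition on $d/s$ says that $\lambda x/\alpha>1-bx$. So for small fixed $\epsilon$, the piecewise linear function $F_1$ through
\[
(0,0),\quad(\epsilon,\epsilon x/\alpha),\quad(\lambda,1-bx),\quad(1,1)
\]
is a concave distribution function. For large $n$, $F_0(t)=(t-\theta F_1(t))/(1-\theta)$ is a distribution function too. With probability $\theta$ draw all the $P_i$ independently from $F_1$ (state 1), and otherwise from $F_0$ (state 0).

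Each $P_i$ is uniform. Given $P_i=t$, state 1 has probability $\theta F_1'(t)$, which is nonincreasing in $t$. Since $F_1\ge F_0$, the vector $P$ is PRDS. The probabilities of $\{P_j>\lambda\}$ in the two states differ by $q=b(1-x)/(1-\theta)$. Hence
\begin{align*}
\sup_{t>0}\big(\E W-\E[W\mid P_i\le t]\big)&=b+(n-1)\theta(x/\alpha-1)q\ \longrightarrow\ b+d,\\
\Var W/\E W&=\lambda+(n-1)\theta(1-\theta)q^2/b\ \longrightarrow\ \lambda+s .
\end{align*}

In state 1, the probability of a rejection tends to one. To see this, fix $\gamma<1$. The BH procedure at level $\gamma$, applied to the independent uniform variables $F_1(P_i)$, rejects something with probability $\gamma$ \cite{Simes}. Its number $k$ of rejections is $o(n)$ in probability. So with probability $\gamma-o(1)$ we have $k\ge1$ and $P_{(k)}\le k\gamma\alpha/(xn)\le\epsilon$. Since $\pih\to x$ in probability, Storey's procedure rejects with probability at least $\gamma-o(1)$.

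In state 0, conditions (A) and (B) hold with $a_n=1-\theta(x/\alpha-1)+O(n^{-2})$. The count $W_{-i}$ is binomial with success probability $b\{1+\theta(1-x)\}+O(n^{-2})$. In this state, up to errors $o(1/n)$,
\[
\E y_i=\frac{\kappa-b}{bn}+\theta(1-x),\qquad\E y_i^2=\frac\lambda{bn},\qquad\E y_i^3=0 .
\]
Apply \eqref{eq:lower} to state 0 and add the contribution of state 1:
\begin{align*}
\frac\fdr\alpha
&\ge\frac\theta\alpha+1-\theta-\theta\Big(\frac x\alpha-1\Big)-\theta(1-x)+\frac{1-\kappa}{bn}-o(1/n)\\
&=1+\frac{1+d+s/\alpha-\kappa-o(1)}{bn}.
\end{align*}
The equality uses $bn\theta(1-x)(1/\alpha-1)=d+s/\alpha$. So Storey's procedure fails for large $n$ whenever $\kappa<1+d+s/\alpha$.

For unit weights, take $d=\gamma(\delta-b)$ and $s=\gamma^2(\sigma^2-\lambda)$ with $\gamma<1$ close to one.

For general weights, choose $\gamma<1$ with $\kappa<\gamma\delta+\gamma^2\sigma^2/\alpha$. Take $d=\gamma\delta/c$ and $s=\gamma^2\sigma^2/c$ for a small $c\in(0,1)$. Give the $n$ nulls penalty weight $1$ and prior weight $c$. Add one non-null with $p$-value zero and penalty weight $u$, and give it the remaining mass. The influence and dispersion tend to $cb+\gamma\delta$ and $c\lambda+\gamma^2\sigma^2$, which are below $\delta$ and $\sigma^2$ for small $c$. The weighted procedure rejects every null that Storey's procedure with offset $\kappa/c$ rejects. Since $\kappa/c<d+s/\alpha$, we can fix $n$ so that the latter rejects with probability greater than $\alpha$. On that event $\fdp\ge1/(1+u)$, so $\fdr>\alpha$ for small $u$.

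\paragraph{Statement (c).} List each singleton $\omega$ times. The p-filter is then Storey's procedure with offset $\kappa/\omega<1$. This fails for large $n$ by the proof of (a) for graphs without edges, where the $p$-values are independent and uniform.

For the second claim, let the groups have size $s$, so that $n\omega=Gs$. Let $W^{(i)}$ count the groups that avoid $i$ and have Simes $p$-value above $\lambda$. It is independent of $P_i$ and has mean $b(G-\omega)$. Define the event
\[
B_i=\Big\{sP_i\le\frac{\omega\alpha b}{\kappa+W^{(i)}}\Big\}.
\]
Each group that contains $i$ has Simes $p$-value at most $sP_i$. For small $\alpha$, the event $B_i$ therefore implies that $W=W^{(i)}$ and that these $\omega$ groups are rejected. Also $\Pr(B_i\cap B_j)=O(\alpha^2)$ for $i\ne j$. The inequalities of Bonferroni and Jensen give
\[
\fdr\ge\sum_i\Pr(B_i)-O(\alpha^2)\ge\frac{\alpha\,bG}{\kappa+b(G-\omega)}-O(\alpha^2).
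\]
If $\kappa<b\omega$, this exceeds $\alpha$ for small $\alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:gauss}}

Write $z_t=\bar\Phi^{-1}(t)$.

\paragraph{Upper bound.} The $p$-values are PRDS and $t_0=\alpha/(4n)$. By PRDS, it suffices to bound the influence at $t=t_0$. Let $i\ne j$ be nulls with correlation $\rho$, and put $H=\sqrt{2\log(1/t_0)}$. Since $\E[e^{HX_i}\mid P_i\le t_0]\le e^{H^2/2}/t_0=e^{H^2}$, Jensen's inequality gives $\E[X_i\mid P_i\le t_0]\le H$.

Let $q=\Pr\{X_j\ge0\mid P_i\le t_0\}-1/2\in[0,1/2]$. For $\rho<1$ we have $\Pr\{X_j\ge0\mid X_i\}=\Phi(\rho X_i/\sqrt{1-\rho^2})$, and $\Phi(y)\le1/2+y/\sqrt{2\pi}$ for $y\ge0$. So $q\sqrt{1-\rho^2}\le\rho H/\sqrt{2\pi}$, which is also true for $\rho=1$. Consequently
\[
q^2=q^2\rho^2+q^2(1-\rho^2)\le\rho^2\Big(\frac14+\frac{H^2}{2\pi}\Big).
\]
Summing $q$ over $j\ne i$ and adding $1/2$ for $j=i$, we see that the influence is at most the sum of the first two terms of \eqref{eq:gauss}.

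The covariance of $\One{X_i<0}$ and $\One{X_j<0}$ is $\arcsin(\rho)/(2\pi)\le\rho/4$. So the dispersion is at most $r/2$, and Theorem~\ref{thm:main}(b) gives \eqref{eq:gauss}.

\paragraph{Lower bound.} Put $t_1=\alpha/n$ and $z=z_{t_1}=\sqrt{2\log n}+o(1)$. We may assume $\kappa\le rz$. Below, $n$ is large and all constants depend only on $r$ and $\alpha$.

Let all hypotheses be null, let $\rho=(r-1)/(n-1)$, and let $X_i=\sqrt\rho\,\xi+\sqrt{1-\rho}\,\bar\Phi^{-1}(U_i)$. Here $\xi$ is standard normal, the $U_i$ are uniform, and all are independent. Then $P_i\le t$ if and only if $U_i\le tL(t)$, where
\[
L(t)=\frac{\bar\Phi(z_t')}t,\qquad z_t'=\frac{z_t-\sqrt\rho\,\xi}{\sqrt{1-\rho}},\qquad\E L(t)=1.
\]
Abbreviate $y_1,\tau_1,R_1$ to $y,\tau,R$, so that $\tau=t_1/(1+y)$.

\emph{Step 1: a comparison count.} For $a\in[\alpha/2,\alpha']$, let $K(a)$ be the largest $k$ with $1+\#\{j\ge2:U_j\le ka/n\}\ge k$. It is independent of $\xi$. The event $K(a)=k$ means that exactly $k-1$ of these $U_j$ lie below $ka/n$ and that the others cause no later crossing. Given the first condition, the second has probability $(1-a)/(1-ka/n)$, because the Simes test is exact \cite{Simes}. Thus
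\[
\Pr\{K(a)=k\}=(1-a)\binom{n-1}{k-1}\Big(\frac{ka}n\Big)^{k-1}\Big(1-\frac{ka}n\Big)^{n-k-1}.
\]
By Chernoff's bound this is at most $Ce^{-k/C}$. Its logarithmic derivative in $a$ is at most $(k-1)/a$. So $\E K(a)$ is bounded, nondecreasing and Lipschitz in $a$, uniformly in $n$.

\emph{Step 2: a good event.} Let $\cE$ be the event that
\[
|\xi|\le3\sqrt{\log n},\qquad\big|W_{-1}-\E[W_{-1}\mid\xi]\big|\le2\sqrt{n\log n},\qquad K(\alpha')\le\log^2n .
\]
By Hoeffding's inequality and Step 1, $\Pr(\cE^c)=O(n^{-4})$. The normal hazard function $h=-(\log\bar\Phi)'$ is 1-Lipschitz and satisfies $h(x)\ge x$. On $\cE$ we have $|z_t'-z_t|\le C(1+|\xi|)/\sqrt n$ for $t\in[t_1/2,1/2]$, and so $|\log L(t)|\le Cz(1+|\xi|)/\sqrt n$.

Put $\eta=C_0z(1+|\xi|)/\sqrt n$ with $C_0$ large. On $\cE$ it follows that $\eta=o(1)$, that $|y|\le\eta$, and that $|L(t)/(1+y)-1|\le\eta$ for these $t$. Comparing thresholds, we find that $R$ and $K=K(\alpha)$ both lie between $K(\alpha-\alpha\eta)$ and $K(\alpha+\alpha\eta)$. By Step 1,
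\begin{equation}\label{eq:RK}
R\le K(\alpha')\le\log^2n\ \text{ on }\cE,\qquad\E\big[\mathbf 1_\cE|R-K|\ \big|\ \xi\big]\le C\eta .
\end{equation}
Moreover, on $\cE$ and for $t\in[t_1/2,2t_1\log^2n]$,
\begin{equation}\label{eq:flat}
\Big|\frac{d\log L(t)}{d\log t}\Big|=\Big|\frac{h(z_t')}{\sqrt{1-\rho}\,h(z_t)}-1\Big|\le\frac{C\eta}{z^2}.
\end{equation}

\emph{Step 3: the expansion.} Integrating out $U_1$ in \eqref{eq:loo} and using exchangeability,
\[
\frac\fdr\alpha\ge\E\Big[\mathbf 1_\cE\frac{L(R\tau)}{1+y}\Big]\ge\E\big[\mathbf 1_\cE(1-y)L(R\tau)\big].
\]
On $\cE$, the bound \eqref{eq:flat} gives
\[
|L(R\tau)-L(Kt_1)|\le\frac{C\eta}{z^2}\big(|R-K|+\eta\big),\qquad
|y|\,|L(R\tau)-L(t_1)|\le\frac{C\eta^2}{z^2}K(\alpha').
\]
By \eqref{eq:RK}, both errors have expectation $O(\E\eta^2/z^2)=O(1/n)$ on $\cE$. After making these two replacements we may remove $\mathbf 1_\cE$, since $y$ is bounded and $L(t)\le n/\alpha$ for $t\ge t_1$. Hence
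\[
\frac\fdr\alpha\ge\E L(Kt_1)-\E[yL(t_1)]-\frac Cn=1-\E[y\mid P_1\le t_1]-\frac Cn .
\]
The equality uses that $K$ is independent of $\xi$ and that $\Pr\{P_1\le t_1\mid\xi,U_2,\dots,U_n\}=t_1L(t_1)$.

Finally, $\Pr\{X_2<0\mid X_1\ge z\}\le\Phi(-\rho z)=1/2-\rho z/\sqrt{2\pi}+O(n^{-2})$. Therefore
\[
\frac\fdr\alpha\ge1+\frac2n\Big(\frac{(r-1)z}{\sqrt{2\pi}}-\kappa-C\Big).
\]
So every valid offset is at least $(r-1)\sqrt{(\log n)/\pi}-O(1)$, which matches \eqref{eq:gauss}. \qed

\section{Discussion}\label{sec:disc}

Storey's procedure is known to be asymptotically valid under weak dependence \cite{STS} and to fail under perfect dependence \cite{BR09,HJ}. Theorem~\ref{thm:main} gives the finite-sample price of the dependence between these extremes. Li and Barber \cite{LB} proved finite-sample bounds for Storey-type methods under dependence, but those bounds exceed the nominal level by an error term.

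Other authors obtain exact control by changing the procedure. Blanchard and Roquain \cite{BR09} gave conservative two-stage methods that are valid under positive or arbitrary dependence, and He and Sarkar \cite{HS} improved them using pairwise correlations. Goeman \cite{Goeman} used e-closure to improve BH uniformly under PRDS. Fithian and Lei \cite{FL} calibrate each threshold with a known conditional law of the data, and Nguyen and Fithian \cite{NF} modify BH for dependency graphs without a positivity assumption. Our approach keeps the step-up rule, and so inherits the algorithm, the weights and the internal consistency of the p-filter.

Our optimality results concern the offset in \eqref{eq:pi}. They do not assert admissibility among all procedures; even under independence, Storey's procedure admits small uniform improvements \cite{IWR}. Three finer questions remain open. A particular irregular graph or design may allow a smaller offset than our worst-case formulas. For unit weights, Theorems~\ref{thm:main}(b) and~\ref{thm:opt}(b) differ by the additive constant $\lambda(1-\alpha)/\alpha$. And we have not proved a lower bound for the reshaped procedure of Theorem~\ref{thm:main}(c).

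\end{document}
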